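\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Conventions}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\cM}{\mathcal M}\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}\newcommand{\cG}{\mathcal G}\newcommand{\sT}{\mathscr T}
\newcommand{\bt}{\mathbf t}\newcommand{\eps}{\epsilon}
\newcommand{\Supp}{\operatorname{Supp}}\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Extremality beyond quasi-decay]{Extremality beyond quasi-decay: the optimal rate of decay and a necessary and sufficient condition}
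\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das, Fishman, Simmons, and Urba\'nski proved that weakly quasi-decaying measures on the space of matrices inherit the exponent of irrationality of their Pl\"ucker span. We show that the power $\beta^\alpha$ in their hypothesis can be replaced by $\phi(\beta)^\alpha$ if and only if $\phi(\beta)$ decays faster than every negative power of $\log\log(1/\beta)$. The exponent of multiplicative irrationality is then inherited too.

We also give a geometric condition which is necessary as well as sufficient. All nondegenerate images of a measure inherit their exponents if and only if an explicit series, which records concentration near hyperplanes, converges almost everywhere. For ordinary extremality of $M\times N$ matrices we prove an analogous equivalence, in which hyperplanes are replaced by certain subspaces of codimension at least $\min(M,N)$. Consequently every exact dimensional measure of dimension greater than $MN-\min(M,N)$ is extremal, and this threshold is sharp.
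\end{abstract}
\maketitle

\section{Introduction}

Which geometric properties of a measure prevent its typical points from being very well approximable? The known answers are sufficient conditions of increasing generality. In this paper we find the exact rate of decay needed in the most general of them, and we give conditions which are necessary as well as sufficient.

Fix $M,N\in\N$, put $n=M+N$, and let $\cM$ be the space of real $M\times N$ matrices. Write $\langle x\rangle=\dist(x,\Z)$. The \emph{exponent of irrationality} $\omega(A)$ and the \emph{exponent of multiplicative irrationality} $\omega_\times(A)$ of $A\in\cM$ are the suprema of those $v$ for which, respectively,
\[
\max_i\langle (Aq)_i\rangle\le |q|^{-v},\qquad\qquad
\prod_i\langle (Aq)_i\rangle\le\prod_j\max(1,|q_j|)^{-v}
\]
has infinitely many solutions $q\in\Z^N$. Their least values, attained Lebesgue almost everywhere, are $N/M$ and $1$. A matrix with $\omega(A)>N/M$ is \emph{very well approximable} (VWA). A measure is \emph{extremal} if $\omega=N/M$ almost everywhere, and \emph{strongly extremal} if $\omega_\times=1$ almost everywhere; the second property implies the first. Vectors are the case $N=1$.

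As in \cite{DFSU1}, we regard $\cM$ as a subset of a Euclidean space $\cE$ by sending a matrix to the list of all its minors (the Pl\"ucker embedding). Given an affine subspace $\cA\subset\cE$, we say that $A\in\cM\cap\cA$ \emph{inherits the exponents of $\cA$} if
\begin{equation}\label{inherit}
\omega(A)=\inf_{A'\in\cM\cap\cA}\omega(A')\qquad\text{and}\qquad
\omega_\times(A)=\inf_{A'\in\cM\cap\cA}\omega_\times(A').
\end{equation}
When $\cA=\cE$, the validity of \eqref{inherit} almost everywhere is strong extremality.

Kleinbock and Margulis \cite{KM98} proved the strong extremality of nondegenerate manifolds. This was extended to friendly measures by Kleinbock, Lindenstrauss, and Weiss \cite{KLW}, and to matrices in \cite{KMW,BKM}; the inheritance of $\omega$ was established in \cite{Kl,ABRS}. The main theorem of Das, Fishman, Simmons, and Urba\'nski \cite[Theorem 1.9]{DFSU1} concerns a measure on $\cM\cap\cA$ which is \emph{weakly quasi-decaying} as a measure on $\cA$. It says that the first equality in \eqref{inherit} holds almost everywhere, and that the measure is strongly extremal unless $\omega_\times>1$ throughout $\cM\cap\cA$.

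\begin{convention}
Measures are Borel and locally finite, and are extended to all sets as outer measures. Balls are closed and Euclidean, and $S^{(\rho)}$ is the closed $\rho$-neighborhood of $S$. The symbols $\lesssim$ and $\asymp$ are multiplicative. A map is of class $C^{\ell+}$ if its derivatives of order $\ell$ are locally H\"older continuous. The successive minima of a lattice are $\lambda_1\le\dots\le\lambda_n$. We assume $\dim\cA\ge1$, the other case being trivial.
\end{convention}

\subsection{The optimal rate of decay}
A \emph{gauge} is a nondecreasing function $\phi:(0,1]\to(0,1]$ with $\phi(\beta)\ge\beta$. For an affine hyperplane $\cL$ and a ball $B$, let $\|d_\cL\|_{\mu,B}$ be the supremum of $\dist(\cdot,\cL)$ on $B\cap\Supp\mu$.

\begin{definition}\label{defdecay}
A measure $\mu$ on a Euclidean space is \emph{weakly $\phi$-decaying} if $\mu$-almost all of the space is covered by countably many Borel sets $E$ with the following property. For $\mu$-a.e.\ $x\in E$ and every $\gamma>0$ there are $C,\alpha>0$ such that
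\begin{equation}\label{decay}
\mu\big(\cL^{(\beta\|d_\cL\|_{\mu,B})}\cap B\cap E\big)\le C\phi(\beta)^\alpha\mu(B)
\end{equation}
whenever $B=B(x,\rho)$, $0<\rho\le1$, $0<\beta\le\rho^\gamma$, and $\cL$ is an affine hyperplane.
\end{definition}

The case $\phi(\beta)=\beta$ is weak quasi-decay \cite[Definition 1.2]{DFSU1}.

\begin{theorem}[Proven in Section \ref{seccohesive} and Appendix \ref{app}]\label{thmrate}
For a gauge $\phi$ the following are equivalent:
\begin{itemize}
\item[(a)] $\sum_m\phi(e^{-2^m})^\alpha<\infty$ for every $\alpha>0$.
\item[(b)] For all $M,N,\cA$, and every measure $\mu$ on $\cM\cap\cA$ which is weakly $\phi$-decaying as a measure on $\cA$, $\mu$-almost every matrix inherits the exponents of $\cA$.
\item[(c)] Every weakly $\phi$-decaying measure on $\R$ is extremal.
\end{itemize}
\end{theorem}

By monotonicity, (a) says that $\phi(\beta)=O\big((\log\log(1/\beta))^{-K}\big)$ as $\beta\to0$, for every $K$. Already for $\phi(\beta)=\beta$, the second equality in \eqref{inherit} is the multiplicative analogue left open in the discussion following \cite[Theorem 1.9]{DFSU1}. Zhang \cite{Zh} proved it for nondegenerate submanifolds of hyperplanes. The gauge $1/\log(e/\beta)$ satisfies (a) and admits measures of Hausdorff dimension zero, which are never weakly quasi-decaying (Remark \ref{remzero}).

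\subsection{A necessary and sufficient condition}
Extremality of a single measure depends on its arithmetic position: a point mass may or may not be extremal. A geometric characterization is therefore possible only if changes of coordinates are allowed. Once they are, one exists.

\begin{definition}\label{deftest}
Let $\mu$ be a measure on $\R^d$ and $\sT$ a family of linear subspaces. Let $Q_k(x)$ be the half-open dyadic cube of side $2^{-k}$ containing $x$. For such a cube $Q$ of positive measure, put
\[
\theta_\gamma(Q)=\sup_{y\in\R^d,\ \cL\in\sT}\frac{\mu\big(Q\cap(y+\cL)^{(2^{-(1+\gamma)k})}\big)}{\mu(Q)} .
\]
We say that $\mu$ \emph{passes the series test for $\sT$} if for every $\gamma>0$,
\begin{equation}\label{test}
\sum_{k\ge1}\frac{\theta_\gamma(Q_k(x))}{k}<\infty\qquad\text{for $\mu$-a.e.\ $x$.}
\end{equation}
\end{definition}

A map $\Phi:U\to\cA$ on an open set $U\subset\R^d$ is \emph{nondegenerate in $\cA$} if for some $\ell\ge1$ it is of class $C^{\ell+}$ and, at each point, its partial derivatives of orders $1,\dots,\ell$ span the direction space of $\cA$.

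\begin{theorem}[Proven in Section \ref{secexact}]\label{thmvector}
For a measure $\mu$ on $\R^d$ the following are equivalent:
\begin{itemize}
\item[(a)] $\mu$ passes the series test for the family of all hyperplanes.
\item[(b)] For all $M,N,\cA$ and every $\Phi:U\to\cM\cap\cA$ nondegenerate in $\cA$, the matrix $\Phi(x)$ inherits the exponents of $\cA$ for $\mu$-a.e.\ $x\in U$.
\item[(c)] The image of $\mu$ under every $C^{1+}$ diffeomorphism of $\R^d$ is strongly extremal.
\item[(d)] The image of $\mu$ under every $C^{1+}$ diffeomorphism of $\R^d$ is extremal.
\end{itemize}
\end{theorem}

Quasi-decaying measures satisfy (d) by \cite[Theorems 1.4 and 1.6]{DFSU1}, so they pass the test; the measure of Remark \ref{remzero} shows that the converse fails. Thus (a) describes the largest class of extremal measures that is invariant under $C^{1+}$ diffeomorphisms. Taking for $\Phi$ the Pl\"ucker embedding, we see that a measure on $\cM$ satisfying (a) is strongly extremal.

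\subsection{Matrices and constraining subspaces}
For ordinary extremality of matrices, far less than decay near hyperplanes is needed. Call a linear subspace of $\cM$ \emph{constraining} if it has the form
\[
\cL(J,K)=\{X\in\cM: XJ\subset K\},\qquad J\le\R^N,\quad K\le\R^M,\quad \frac{\dim J}{N}>\frac{\dim K}{M}.
\]
These are linear counterparts of the constraining pencils of Aka, Breuillard, Rosenzweig, and de Saxc\'e \cite{ABRS}. They are permuted by the closed subgroup $\cG\le\mathrm{GL}(\cM)$ of maps $X\mapsto PXQ$, with $P$ and $Q$ invertible. If $\min(M,N)=1$, then $\cG=\mathrm{GL}(\cM)$ and every proper subspace is constraining.

\begin{theorem}[Proven in Section \ref{secexact}]\label{thmmatrix}
For a measure $\mu$ on $\cM$ the following are equivalent:
\begin{itemize}
\item[(a)] $\mu$ passes the series test for the family of constraining subspaces.
\item[(b)] For every $C^{1+}$ diffeomorphism $\psi$ of $\cM$,
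\[
\mu\{A:\psi'(A)\in\cG\text{ and }\psi(A)\text{ is VWA}\}=0.
\]
\end{itemize}
In particular, (a) implies that $\mu$ is extremal.
\end{theorem}

\begin{corollary}\label{cordim}
Every exact dimensional measure on $\cM$ of dimension greater than $MN-\min(M,N)$ is extremal. The threshold is sharp.
\end{corollary}

Here $\mu$ is exact dimensional of dimension $D$ if $\log\mu(B(x,\rho))/\log\rho\to D$ as $\rho\to0$ for $\mu$-a.e.\ $x$. The threshold given by \cite[Theorem 1.5 and Corollary 1.8]{DFSU1} is $MN-1$. By \cite{BPS}, the corollary applies to ergodic hyperbolic measures of $C^{1+}$ diffeomorphisms of compact manifolds, read in any smooth chart with values in $\cM$.

For $M,N\ge2$ we do not have a version of Theorem \ref{thmmatrix} for strong extremality; in that case the equivalence we prove is the one of Theorem \ref{thmvector}, which quantifies over all nondegenerate maps.

\subsection{Method and related work}
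The proofs in \cite{KM98,KLW,DFSU1} construct flags by induction. We instead minimize a weighted covolume over all rational subspaces. The minimizer is well separated from its competitors, so the exceptional points fall into well separated pieces, whatever the measure. Only boundedly many such configurations are needed for all times between $2^m$ and $2^{m+1}$, which explains the double logarithm.

The polygons we use are Grayson's \cite{Gr}, and the weights $j(n-j)$ come from Eskin, Margulis, and Mozes \cite{EMM}. De Saxc\'e \cite{dS} has used Grayson polygons to reprove quantitative nondivergence, and Section \ref{seccohesive} is close in spirit to his work. Breuillard and de Saxc\'e \cite{BdS} proved an inheritance principle for successive minima on analytic manifolds. The piecewise linear description of covolumes in Section \ref{secexact} is standard in the parametric geometry of numbers \cite{SS}.

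\medskip
\noindent\textbf{Outline of the paper.}
Section \ref{seccohesive} introduces cohesive measures and proves inheritance for them. Section \ref{secthin} interprets the series test in terms of a class of thin sets. In Section \ref{secexact} we show that the VWA matrices form a thin set, and that a thin set of positive measure can be partly moved into it. Appendix \ref{app} contains the examples.

\section{Proof of Theorem \ref{thmrate} ($\phi$-decaying $\Rightarrow$ Cohesive $\Rightarrow$ Inheritance)}\label{seccohesive}

\subsection{Cohesive measures}
Fix a unit ball in $\cA$. For an affine map $F$ from $\cA$ to a Euclidean space, let $\|F\|$ be the supremum of $|F|$ on that ball. Note that $F$ is $\|F\|$-Lipschitz.

\begin{definition}
A Borel set $S\subset\cA$ is \emph{$(R,\kappa)$-splintered} if there are a partition $S=\bigsqcup_iS^i$ and affine maps $F_i$ such that
\[
|F_i|\le1\text{ on }S^i,\qquad |F_i|\ge R\text{ on }S\setminus S^i,\qquad R\le\|F_i\|\le R^\kappa .
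\]
A measure $\mu$ on $\cA$ is \emph{cohesive} if $\mu(\limsup_mS_m)=0$ whenever $\eps,\kappa>0$ and the $S_m$ are $(e^{\eps2^m},\kappa)$-splintered subsets of a fixed bounded set.
\end{definition}

We often use the following remark. If each $S_m$ is a union of $C$ sets $S_{m,1},\dots,S_{m,C}$, with $C$ independent of $m$, then $\limsup_mS_m=\bigcup_i\limsup_mS_{m,i}$.

\begin{proposition}\label{propdecay}
If $\phi$ satisfies condition (a) of Theorem \ref{thmrate}, then every weakly $\phi$-decaying measure on $\cA$ is cohesive.
\end{proposition}

\begin{proof}
Letting $\beta\to0$ in \eqref{decay} shows that hyperplanes are null. Two distinct spheres meet inside a hyperplane, so only countably many spheres have positive measure, and their centers form a null set. Also, for $x\in\Supp\mu$ the set $B(x,1)\cap\Supp\mu$ spans $\cA$. Hence there is $c>0$, depending on $x$, such that
\begin{equation}\label{span}
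\sup_{B(x,1)\cap\Supp\mu}|F|\ge c\|F\|\qquad\text{for all affine $F$.}
\end{equation}

Fix $\eps,\kappa$, a sequence $(S_m)$ as in the definition, and a set $E$ as in Definition \ref{defdecay}. Put $\gamma=1/(2\kappa)$. Almost all of $E$ is covered by countably many sets $E'\subset E\cap\Supp\mu$ such that \eqref{decay}, for this $\gamma$, and \eqref{span} hold on $E'$ with fixed constants $C,\alpha,c$, and all spheres centered in $E'$ are null.

Let $S=S_m$ and $R=e^{\eps2^m}$, with $m$ large. Given $x\in S^i\cap E'$, let $y$ be a nearest point of $\Supp\mu$ at which $|F_i|\ge R^{1/2}$. Put $\rho=|x-y|$ and $B=B(x,\rho)$. By \eqref{span} and the Lipschitz bound, $R^{-\kappa}\le\rho\le1$.

Let $f=F_i\cdot F_i(y)/|F_i(y)|$ and $\cL=\{f=0\}$. A point of $S\cap\Supp\mu$ in the interior of $B$ has $|F_i|<R$. It therefore lies in $S^i$ and satisfies $|f|\le1$. Since $f(y)\ge R^{1/2}$, such a point is within $R^{-1/2}\|d_\cL\|_{\mu,B}$ of $\cL$. As $R^{-1/2}\le\rho^\gamma$ and $\mu(\partial B)=0$, we obtain
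\[
\mu(S\cap E\cap B)\le C\phi(R^{-1/2})^\alpha\mu(B).
\]
By the Besicovitch covering theorem, a countable subfamily of these balls covers $S\cap E'$ with bounded multiplicity. Thus $\mu(S_m\cap E')\lesssim\phi(e^{-\eps2^{m-1}})^\alpha$. This is summable, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\subsection{Separation of rational subspaces}
For a rational subspace $V\le\R^n$ of dimension $j$, let $w_V\in\bigwedge^j\Z^n$ be the wedge product of a basis of $V\cap\Z^n$, with $w_{\{0\}}=1$. For $g\in\mathrm{SL}_n(\R)$ the covolumes $|gw_V|$ satisfy \cite[Lemma 5.6]{EMM}
\begin{equation}\label{submod}
|gw_{V\cap V'}|\,|gw_{V+V'}|\le|gw_V|\,|gw_{V'}|.
\end{equation}

\begin{lemma}\label{lemsep}
Let $P$ be a convex function on $[0,n]$ and let $\sigma>0$. Put
\[
h_V=\log|gw_V|-P(j)+\sigma j(n-j)\quad(j=\dim V),\qquad h=\min_Vh_V .
\]
If $V\ne V'$ have the same dimension, then $h_V+h_{V'}\ge2h+2\sigma$.
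\end{lemma}

\begin{proof}
The minimum exists by discreteness. The spaces $V\cap V'$ and $V+V'$ have dimensions $j-i$ and $j+i$ with $i\ge1$. By \eqref{submod} and the convexity of $P$, we have $h_V+h_{V'}\ge h_{V\cap V'}+h_{V+V'}+2\sigma i^2$.
\end{proof}

\subsection{Inheritance}
For $A\in\cM$ and $\bt\in\R^n$ with $\sum t_i=0$, let
\[
u_A=\begin{pmatrix}I_M&A\\0&I_N\end{pmatrix},\qquad g_\bt=\diag(e^{t_1},\dots,e^{t_n}),\qquad\|\bt\|=\max|t_i| .
\]
Each entry of an exterior power of $u_A$ is a constant or, up to sign, a minor of $A$. So, as in \cite[\S4.2]{DFSU1}, the map $A\mapsto g_\bt u_Aw_V$ extends to an affine map on $\cE$. Denote its restriction to $\cA$ by $F_{\bt,V}$.

Assume $\cM\cap\cA\neq\emptyset$. For $A\in\cM\cap\cA$, let $P_{\bt,A}$ and $P_\bt$ be the largest convex functions on $[0,n]$ such that, for all $V$,
\[
P_{\bt,A}(\dim V)\le\log|F_{\bt,V}(A)|,\qquad P_\bt(\dim V)\le\log\|F_{\bt,V}\|.
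\]
Both vanish at $0$ and $n$, so they are nonpositive, and both are $n$-Lipschitz in $\bt$. Since $|F(A)|\lesssim_A\|F\|$,
\begin{equation}\label{easy}
P_{\bt,A}\le P_\bt+O_A(1)\qquad\text{for every }A\in\cM\cap\cA .
\end{equation}
In particular $P_\bt$ is finite, and $|P_\bt|\le n\|\bt\|+O(1)$. By Minkowski's second theorem,
\begin{equation}\label{mink}
P_{\bt,A}(j)=\sum_{i\le j}\log\lambda_i(g_\bt u_A\Z^n)+O(1).
\end{equation}

\begin{theorem}\label{thmcohesive}
Let $\mu$ be a measure on $\cM\cap\cA$ which is cohesive on $\cA$. Then for $\mu$-a.e.\ $A$,
\begin{equation}\label{polygons}
\max|P_{\bt,A}-P_\bt|=o(\|\bt\|)\qquad\text{as }\bt\to\infty,
\end{equation}
and $A$ inherits the exponents of $\cA$.
\end{theorem}

\begin{proof}
\emph{Step 1: the polygons.} Fix a bounded Borel set $\Omega\subset\cM\cap\cA$ and $\eps\in(0,1)$. Let $T=2^m$ and $\sigma=\eps T$, and choose a $\sigma$-dense subset of $\{\|\bt\|\le T\}$ of cardinality $O_\eps(1)$. Fix $\bt$ in this subset. Define $h_V(A)$ and $h(A)$ as in Lemma \ref{lemsep}, with $g=g_\bt u_A$ and $P=P_\bt$. Below, $C$ denotes constants independent of $m$ and $\bt$.

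On $\Omega$ we have $h\ge-CT$. So $\{A\in\Omega:h(A)\le-\sigma\}$ is covered by $O_\eps(1)$ sets of the form
\[
S=\{A\in\Omega:\ b-\sigma<h(A)\le b,\ \text{and $h(A)=h_V(A)$ for some $V$ of dimension $j$}\},
\]
where $-CT\le b\le-\sigma$. By Lemma \ref{lemsep} this $V$ is unique, so $S$ is partitioned into sets $S^V$. For each nonempty $S^V$ let
\[
F_V=e^{-b-P_\bt(j)+\sigma j(n-j)}F_{\bt,V},\qquad\text{so that}\quad\log|F_V(A)|=h_V(A)-b.
\]
Then $|F_V|\le1$ on $S^V$. On $S\setminus S^V$ the lemma gives $h_V\ge h+2\sigma>b+\sigma$, so $|F_V|\ge e^\sigma$ there. The definition of $P_\bt$ gives $\|F_V\|\ge e^{-b}\ge e^\sigma$. Finally, for $A\in S^V$ we have $|g_\bt u_Aw_V|\le1$, whence $|w_V|\le e^{CT}$ and $\|F_V\|\le e^{CT}$. Thus $S$ is $(e^{\eps2^m},C/\eps)$-splintered.

By cohesiveness, for $\mu$-a.e.\ $A\in\Omega$ and all large $m$ we have $h(A)>-\sigma$ for each chosen $\bt$. This implies $P_{\bt,A}\ge P_\bt-n^2\sigma$. By the Lipschitz property, $P_{\bt,A}\ge P_\bt-(n^2+2n)\eps T$ whenever $\|\bt\|\le T$. Letting $\eps\to0$ along a sequence, exhausting $\cM\cap\cA$ by sets $\Omega$, and using \eqref{easy}, we get \eqref{polygons}.

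\emph{Step 2: the exponents.} Let $A$ satisfy \eqref{polygons} and let $A'\in\cM\cap\cA$ be arbitrary. By \eqref{easy} and \eqref{mink}, $\lambda_1(g_\bt u_{A'}\Z^n)\le e^{o(\|\bt\|)}\lambda_1(g_\bt u_A\Z^n)$. Every coordinate box centered at $0$ is a dilate of the image of a cube under some $g_\bt$. So we have the following transfer principle, as $T\to\infty$:
\begin{quote}
if $u_A\Z^n$ has a nonzero point in a box $\prod_i[-e^{c_i},e^{c_i}]$ with all $c_i=O(T)$, then $u_{A'}\Z^n$ has a nonzero point in this box dilated by $e^{o(T)}$.
\end{quote}

Let $0<v<\omega_\times(A)$ and let $\eps>0$ be small. There are $q\in\Z^N$ with $T=\log\prod_j\max(1,|q_j|)$ arbitrarily large, and $s_i\ge0$ with $\sum s_i=vT$, such that $\langle(Aq)_i\rangle\le e^{-s_i}$ for all $i$. By Dirichlet's theorem there is an integer $1\le l\le e^{M\eps T}$ with $\langle l(Aq)_i\rangle\le e^{-\eps T}$ for all $i$. Thus
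\[
\langle(Alq)_i\rangle\le\min(e^{-\eps T},e^{M\eps T-s_i}),\qquad|lq_j|\le e^{M\eps T}\max(1,|q_j|).
\]
For large $T$, the transfer principle gives a nonzero integer vector $(p',q')$ for which $|(A'q'+p')_i|$ and $|q_j'|$ obey these bounds multiplied by $e^{\eps T/2}$. The first $M$ bounds are still less than $1$, so $q'\ne0$. Moreover
\[
\prod_i\langle(A'q')_i\rangle\le e^{-(v-O(\eps))T},\qquad\prod_j\max(1,|q'_j|)\le e^{(1+O(\eps))T}.
\]
Either infinitely many $q'$ arise, or the first product vanishes for one of them and $\omega_\times(A')=\infty$. Letting $\eps\to0$ gives $\omega_\times(A')\ge v$. Hence $\omega_\times(A')\ge\omega_\times(A)$.

The same argument, applied to the box $[-|q|^{-v},|q|^{-v}]^M\times[-|q|,|q|]^N$ with $l=1$, gives $\omega(A')\ge\omega(A)$.
\end{proof}

Proposition \ref{propdecay} and Theorem \ref{thmcohesive} prove (a)$\Rightarrow$(b) in Theorem \ref{thmrate}. The implication (b)$\Rightarrow$(c) is the case $M=N=1$, and (c)$\Rightarrow$(a) is proven in Appendix \ref{app}.

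\section{Basic properties of the series test}\label{secthin}

Let $\sT$ be a family of linear subspaces of $\R^d$.

\begin{definition}
A set $S\subset\R^d$ is \emph{$(\rho,\gamma)$-flat} if for every $x\in S$ there is $\cL\in\sT$ with
\[
S\cap B(x,\rho)\subset(x+\cL)^{(\rho^{1+\gamma})}.
\]
A set is \emph{$\sT$-thin} if it is covered by countably many sets $\limsup_mS_m$, where for each such sequence there is $\gamma>0$ such that $S_m$ is $(\rho_m,\gamma)$-flat, with $\log(1/\rho_m)\asymp2^m$.
\end{definition}

\begin{proposition}\label{proptest}
A measure $\mu$ passes the series test for $\sT$ if and only if every $\sT$-thin set is $\mu$-null. If $\mu$ fails the test, then there are $\gamma\in(0,1/2]$ and $(\rho_m,\gamma)$-flat Borel sets $S_m$, contained in a bounded set, with
\[
\rho_{m+1}\le\rho_m^3<1,\qquad\mu(\limsup_mS_m)>0.
\]
\end{proposition}

\begin{proof}
It is enough to work inside one dyadic cube of side $1$, and to assume that $\mu$ is a probability measure on it.

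Suppose that $\mu$ passes the test, and let $S_m$ be $(\rho_m,\gamma)$-flat with $l_m=\log_2(1/\rho_m)\asymp2^m$. We may assume $\gamma\le1$. Let $I_m$ be the set of integers in $[(1+\gamma/8)l_m,(1+\gamma/4)l_m]$. For large $m$ we have $\sum_{k\in I_m}1/k\gtrsim1$, and each integer belongs to boundedly many $I_m$. If $m$ is large and $k\in I_m$, then a dyadic cube $Q$ of side $2^{-k}$ has diameter at most $\rho_m$, and $\rho_m^{1+\gamma}\le2^{-(1+\gamma/2)k}$. Hence $\mu(S_m\cap Q)\le\theta_{\gamma/2}(Q)\mu(Q)$.

Write $\theta_k(x)=\theta_{\gamma/2}(Q_k(x))$. Fix $b>0$, and let $Y_k=\{x:\sum_{i\le k}\theta_i(x)/i\le b\}$ and $Y=\bigcap_kY_k$. Since $Y_k$ is a union of dyadic cubes of side $2^{-k}$, we have $\mu(S_m\cap Y)\le\int_{Y_k}\theta_k\,d\mu$ for $k\in I_m$. Therefore
\[
\sum_{m\text{ large}}\mu(S_m\cap Y)\lesssim\int\sum_k\mathbf 1_{Y_k}\frac{\theta_k}{k}\,d\mu\le b .
\]
So $\limsup S_m$ meets $Y$ in a null set. As $b\to\infty$, the sets $Y$ exhaust almost everything.

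Conversely, suppose that the series \eqref{test} diverges on a set of positive measure. Decreasing $\gamma$ increases $\theta_\gamma$, so we may assume $\gamma\le1$. Choose integers $k_m\in[2^m,2^{m+1})$ independently and uniformly at random. At a point $x$ of divergence, the variables $\theta_\gamma(Q_{k_m}(x))$ are independent, lie in $[0,1]$, and have expectations with infinite sum. Their sum is thus almost surely infinite. By Fubini's theorem we can fix $(k_m)$ so that $\sum_m\theta_\gamma(Q_{k_m}(x))=\infty$ on a set of positive measure. This remains true when $m$ is restricted to a suitable residue class modulo $3$. After relabeling, $k_{m+1}\ge4k_m$ and $k_m\asymp8^m$.

In each dyadic cube $Q$ of side $2^{-k_m}$ and positive measure, choose $y$ and $\cL$ attaining at least half of $\theta_\gamma(Q)$. Let $H_m$ be the union, over these $Q$, of the dyadic subcubes of side $2^{-k_{m+1}}$ that meet the chosen neighborhood of $y+\cL$. Let $\mathscr F_m$ be the $\sigma$-algebra generated by the cubes of side $2^{-k_m}$. Then $H_m\in\mathscr F_{m+1}$ and $\sum_m\mu(H_m\mid\mathscr F_m)=\infty$ on a set of positive measure. By L\'evy's extension of the Borel--Cantelli lemma \cite[\S12.15]{Wi}, almost every point of that set lies in $\limsup H_m$.

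Color the cubes of side $2^{-k_m}$ with $2^d$ colors, according to the parities of their coordinates. Distinct cubes of the same color are at distance at least $2^{-k_m}$. For some color, the parts $S_m\subset H_m$ of that color have $\mu(\limsup S_m)>0$. For large $m$, the set $S_m$ is $(\rho_m,\gamma/2)$-flat with $\rho_m=2^{-k_m-1}$, and $\rho_{m+1}\le\rho_m^3$. Since $\log(1/\rho_m)\asymp8^m$, inserting empty sets into the sequence shows that $\limsup S_m$ is thin.
\end{proof}

\begin{proposition}\label{propnondeg}
Let $\mu$ pass the series test for hyperplanes, and let $\Phi:U\to\cA$ be nondegenerate in $\cA$. Then $\Phi_*(\mu|_{U_0})$ is cohesive for every closed ball $U_0\subset U$.
\end{proposition}

\begin{proof}
Let $\Phi^{(\ell)}$ be $\delta$-H\"older on $U_0$, where $0<\delta\le1$. Let $S$ be $(R,\kappa)$-splintered with $R$ large. By Proposition \ref{proptest}, it suffices to cover $U_0\cap\Phi^{-1}(S)$ by $O(1)$ sets, each $(\rho,\gamma)$-flat for some $\rho$ with $\log(1/\rho)\asymp\log R$. Here $\gamma$ and all implied constants must be independent of $R$ and $S$.

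For $x\in U_0$ with $\Phi(x)\in S^i$, put $F=F_i$, $G=F\circ\Phi$, and $b_k=|G^{(k)}(x)|$ for $0\le k\le\ell$. Then $b_0\le1$. By nondegeneracy and compactness, $\max_kb_k\asymp\|F\|$. The H\"older constant of $G^{(\ell)}$ is $O(\|F\|)$.

Let $\nu(s)=\max_kb_ke^{-ks}$ for $s\ge0$. The function $\log\nu$ is convex, with slopes in $\{0,-1,\dots,-\ell\}$. Also $\nu(0)\gtrsim R$ and $\nu(s)\le\max(1,CR^\kappa e^{-s})$. So the set where $R^{1/3}\le\nu\le R^{2/3}$ is an interval of length at least $\log R/(3\ell)$, contained in $[\log R/(4\ell),\kappa\log R]$, and on it the slope is nonzero.

Put $\eta=\log R/(9\ell^2)$. We can find $s\in\eta\Z$ in that interval, and $k\ge1$, such that the $k$th term realizes the maximum throughout $[s-\eta,s+\eta]$. With $\rho=e^{-s}$, this gives
\begin{equation}\label{dominant}
\nu(s)=b_k\rho^k,\qquad b_j\rho^j\le e^{-\eta}b_k\rho^k\quad(j\ne k).
\end{equation}
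Sort the points $x$ into $O(1)$ classes according to $(s,k)$.

Let $y$ be in the same class as $x$, with $|y-x|\le\rho$. Since $\|F\|\rho^\ell\lesssim\nu(s)$, Taylor's formula gives $\rho^j|G^{(j)}(y)|\lesssim\nu(s)$ for $0\le j\le\ell$. In particular $|G(y)|<R$, so $\Phi(y)\in S^i$ and the function attached to $y$ is also $G$. By \eqref{dominant} at $y$,
\[
\rho^{k-1}|G^{(k-1)}(y)|\le e^{-\eta}\rho^k|G^{(k)}(y)|\lesssim e^{-\eta}\nu(s).
\]
Expanding $G^{(k-1)}$ about $x$, and using \eqref{dominant} at $x$ for the other terms, we get
\[
\big|G^{(k)}(x)[y-x]\big|\lesssim(e^{-\eta}+\rho^\delta)\rho\,b_k .
\]
The linear map $z\mapsto G^{(k)}(x)[z]$ has norm $b_k$. So $y-x$ lies within $O((e^{-\eta}+\rho^\delta)\rho)$ of a hyperplane depending only on $x$. As $\eta\ge s/(9\ell^2\kappa)$, each class is $(\rho,\gamma)$-flat with $\gamma=\frac12\min(\delta,1/(9\ell^2\kappa))$.
\end{proof}

\section{Proof of Theorems \ref{thmvector} and \ref{thmmatrix} (Series test $\Leftrightarrow$ Extremal after changes of coordinates)}\label{secexact}

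In this section, ``flat'' and ``thin'' refer to the family of constraining subspaces of $\cM$. Put
\[
a_t=\diag(e^{Nt/n}I_M,\ e^{-Mt/n}I_N),\qquad\text{so that}\quad a_tu_Xa_{-t}=u_{e^tX}.
\]
By the Dani correspondence \cite[Theorem 8.5]{KM99}, $A$ is VWA if and only if there is $\eps_0>0$ such that $\lambda_1(a_tu_A\Z^n)\le e^{-\eps_0t}$ for arbitrarily large $t$.

\subsection{Very well approximable matrices form a thin set}

\begin{proposition}\label{propthin}
The set of VWA matrices is thin.
\end{proposition}

\begin{proof}
Fix a bounded set $\Omega\subset\cM$ and $\eps\in(0,1)$. Let $T=2^m$ be large and $\sigma=\eps T$. Define $h_V(t,A)$ and $h(t,A)$ as in Lemma \ref{lemsep}, with $g=a_tu_A$ and $P=0$. These functions are $n$-Lipschitz in $t$. Let
\[
Z_m=\{A\in\Omega:h(t,A)\le-\sigma\text{ for some }t\in[0,T]\}.
\]
Every VWA matrix in $\Omega$ lies in $\limsup Z_m$ once $\eps$ is small enough. So it suffices to cover $Z_m$ by $O_\eps(1)$ sets that are $(\rho,\gamma)$-flat with $\log(1/\rho)\asymp T$ and $\gamma=\eps/(64n^2)$.

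\emph{Step 1: a subspace whose covolume is decreasing.} Fix $A\in Z_m$ and omit it from the notation. Put $\tau=\sigma/(8n)$. For $0\le t\le4\tau$ and $0<\dim V<n$ we have $h_V(t)\ge\sigma-nt-O(1)>0$. Hence $h=0$ on $[0,4\tau]$.

Starting from a time at which $h\le-\sigma$, move backwards in steps of length $\tau$ until $[0,4\tau]$ is reached. There are at most $T/\tau$ steps. So for some $t\in(3\tau,T]$ we have $h(t+\tau)\le h(t)-\eps\tau$. Let $V$ realize the minimum at time $t+\tau$. Then
\begin{equation}\label{drop}
h_V(t+\tau)\le h_V(t)-\eps\tau,\qquad h_V(s)\le h(s)+\sigma/2\quad\text{for }s\in[t-\tau,t].
\end{equation}

\emph{Step 2: its position.} Choose an orthonormal basis $v_i=(v_i^+,v_i^-)\in\R^M\oplus\R^N$ of $u_AV$ that diagonalizes the quadratic form $|v^+|^2$. The $v_i^+$ are pairwise orthogonal, and hence so are the $v_i^-$ and, for each $s$, the $a_sv_i$. Thus
\begin{equation}\label{model}
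h_V(s)=\text{const}+\sum_i\max\Big(\log|v_i^+|+\frac{Ns}n,\ \log|v_i^-|-\frac{Ms}n\Big)+O(1).
\end{equation}
The $i$th term changes slope at $s_i=\log(|v_i^-|/|v_i^+|)\in[-\infty,\infty]$. Put $\eta=\tau/(4n)$. There are fewer than $n$ values $s_i$, so we can choose $s\in\eta\Z\cap[t-\tau,t]$ with $|s-s_i|\ge\eta$ for all $i$. Let
\[
K=\operatorname{span}\{v_i^+:s_i<s\},\qquad J=\operatorname{span}\{v_i^-:s_i>s\}.
\]
Then $a_su_AV$ is within $O(e^{-\eta})$ of $K\oplus J$ in the Grassmannian.

The sum in \eqref{model} is convex, with slope $(N\dim K-M\dim J)/n$ at $s$. If this slope were nonnegative, we would have $h_V(t+\tau)\ge h_V(t)-O(1)$, contrary to \eqref{drop}. So $\cL(J,K)$ is constraining.

\emph{Step 3: flatness.} Sort the matrices in $Z_m$ into $O_\eps(1)$ classes according to $(s,\dim J,\dim K)$. Note that $2\tau\le s\le T$. Put $\rho=e^{-s}$, and let $A'=A+\rho X$, with $|X|\le1$, be in the same class as $A$. Denote its data by $V',J',K'$.

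Since $a_su_{A'}=u_Xa_su_A$, passing from $A'$ to $A$ changes every $h_W(s,\cdot)$ by $O(1)$. By \eqref{drop},
\[
h_V(s,A)+h_{V'}(s,A)\le2h(s,A)+\sigma+O(1),
\]
so Lemma \ref{lemsep} forces $V'=V$. Hence $u_X(K\oplus J)$ is within $O(e^{-\eta})$ of $K'\oplus J'$. As $u_X$ fixes $K$ pointwise and $\dim K=\dim K'$, the space $K'$ is within $O(e^{-\eta})$ of $K$. For a unit vector $q\in J$ we have $u_X(0,q)=(Xq,q)$. So $Xq$ is within $O(e^{-\eta})$ of $K'$, and therefore of $K$. It follows that $\dist(X,\cL(J,K))\lesssim e^{-\eta}$. Since $\eta\ge2\gamma s$, each class is $(\rho,\gamma)$-flat when $m$ is large.
\end{proof}

\subsection{Moving a flat set into the very well approximable matrices}
Fix $\gamma\in(0,1/2]$ and put $\delta=\gamma/(4n^2(n+4))$. We first work in a single small ball.

\begin{lemma}\label{lemlocal}
Let $\rho=e^{-t}$ be sufficiently small, let $A\in\cM$, and let $\cL$ be constraining. There are $t'\in[t,2t]$ and a smooth map $\zeta:B(A,2\rho)\to\cM$ such that:
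\begin{itemize}
\item[(i)] $\zeta'\in\cG$ everywhere, and $|(\zeta-\id)^{(i)}|\lesssim\rho^{1+4\delta-i}$ for $i=0,1,2$;
\item[(ii)] if $A_1\in B(A,2\rho)$ is within $\rho^{1+\gamma/2}$ of $A+\cL$, and $|A_2-\zeta(A_1)|\le\rho^{1+\gamma/2}$, then $\lambda_1(a_{t'}u_{A_2}\Z^n)\lesssim\rho^\delta$.
\end{itemize}
The implied constants and the bound on $\rho$ do not depend on $A$ or $\cL$.
\end{lemma}

\begin{proof}
Let $\Lambda=a_tu_A\Z^n$. If $\lambda_1(\Lambda)\le\rho^\delta$, take $\zeta=\id$ and $t'=t$. Then (ii) holds because $|A_2-A|\le3\rho$.

Otherwise Minkowski's second theorem gives $\lambda_n(\Lambda)\lesssim\rho^{-n\delta}$, so every point of $\R^n$ is within $O(\rho^{-n\delta})$ of $\Lambda$. Write $\cL=\cL(J,K)$. Let $e_1,\dots,e_j$ be an orthonormal basis of $K\oplus J$, and put $w=e_1\wedge\dots\wedge e_j$ and $H=\rho^{-(n+4)\delta}$. Choose $v_i\in\Lambda$ with $|v_i-He_i|\lesssim\rho^{-n\delta}$. Let $b$ be the linear map sending $e_i$ to $v_i/H$ and fixing $(K\oplus J)^\perp$ pointwise. Then
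\[
|b-I|\lesssim\rho^{4\delta},\qquad v_1\wedge\dots\wedge v_j=H^jbw .
\]
Write $b$ in blocks $b_{11},b_{12},b_{21},b_{22}$ with respect to $\R^M\oplus\R^N$. For $|X|\le2$ define
\[
\xi(X)=(b_{11}X-b_{12})(b_{22}-b_{21}X)^{-1},\qquad\zeta(A+\rho X)=A+\rho\,\xi(X).
\]
Then $\|\xi-\id\|_{C^2}\lesssim\rho^{4\delta}$ and $\xi'(X)Y=(b_{11}+\xi(X)b_{21})Y(b_{22}-b_{21}X)^{-1}$. This proves (i).

Put $s=\gamma t/2$ and $t'=t+s$. The matrix $p=u_{\xi(X)}\,b\,u_{-X}$ is bounded, and its upper right block vanishes by the definition of $\xi$. So $a_spa_{-s}$ is bounded as well. Let $A_1=A+\rho X$ be as in (ii), and write $X=X_0+X_1$ with $X_0\in\cL$ and $|X_1|\le e^{-s}$. Since $X_0J\subset K$, we have $u_{X_0}w=w$. Therefore
\[
|a_su_{\xi(X)}bw|=|a_sp\,u_{X_1}w|\lesssim|u_{e^sX_1}a_sw|\lesssim e^{s(N\dim K-M\dim J)/n}\le e^{-s/n}.
\]
Thus the lattice $a_{t'}u_{\zeta(A_1)}\Z^n=a_su_{\xi(X)}\Lambda$ has a subgroup of rank $j$ and covolume
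\[
\lesssim H^ne^{-s/n}=\rho^{\gamma/(4n)}.
\]
By Minkowski's first theorem it has a nonzero vector of length $\lesssim\rho^{\gamma/(4n^2)}\le\rho^\delta$. Replacing $\zeta(A_1)$ by $A_2$ multiplies the lattice by some $u_Y$ with $|Y|\le1$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmatrix}]
(a)$\Rightarrow$(b). Let $Y$ be a compact set on which $\psi'\in\cG$, and let $\psi'$ be $\eps$-H\"older near $Y$. Let $S$ be $(\rho,\gamma)$-flat with $\rho$ small. For a suitable constant $C$, consider $A,A'\in Y\cap\psi^{-1}(S)$ with $|A'-A|\le\rho/C$. By Taylor's formula, $A'-A$ is within $O(\rho^{1+\gamma}+\rho^{1+\eps})$ of $\psi'(A)^{-1}\cL$, where $\cL$ is the subspace attached to $\psi(A)\in S$. The subspace $\psi'(A)^{-1}\cL$ is constraining, so $Y\cap\psi^{-1}(S)$ is $(\rho/C,\min(\gamma,\eps)/2)$-flat. By Proposition \ref{propthin} the set in (b) is thin, and by Proposition \ref{proptest} it is null.

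(b)$\Rightarrow$(a). Suppose that $\mu$ fails the test. Take $\gamma,\rho_m,S_m$ from Proposition \ref{proptest}, and restrict $\mu$ to a bounded set containing the $S_m$. For each $m$ take a grid of cubes of diameter $\rho_m$, and let $N_m$ be the $\rho_m^{1+\delta}$-neighborhood of the union of their boundaries. By averaging over translates of the grid, we can arrange that $\mu(N_m)\lesssim\rho_m^\delta$. After discarding finitely many indices, $\rho_1$ is as small as we wish, and the set $Y=\cM\setminus\bigcup_mN_m$ satisfies
\[
\mu(Y\cap\limsup S_m)>0.
\]
For each cube $Q$ of the $m$th grid, choose a smooth function $\chi_Q$, compactly supported in the interior of $Q$ and equal to $1$ near $Q\setminus N_m$, with $|\chi_Q^{(i)}|\lesssim\rho_m^{-i(1+\delta)}$ for $i\le2$.

Starting from $\psi_0=\id$ and $\rho_0=1$, we construct smooth maps $\psi_m:\cM\to\cM$ with
\begin{equation}\label{induct}
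|\psi_m'-I|\le\tfrac12,\qquad|\psi_m''|\le\rho_m^{-1},\qquad\psi_m'\in\cG\text{ on }Y.
\end{equation}
Suppose that $\psi_{m-1}$ is given, and write $\rho=\rho_m$, so that $|\psi_{m-1}''|\le\rho^{-1/3}$. For each cube $Q$ of the $m$th grid that meets $S_m\cap Y$, choose $y\in Q\cap S_m\cap Y$, and let $\cL_y$ be the subspace given by flatness at $y$. Apply Lemma \ref{lemlocal} with $A=\psi_{m-1}(y)$ and $\cL=\psi_{m-1}'(y)\cL_y$, obtaining $\zeta_Q$. We have $\psi_{m-1}(Q)\subset B(A,2\rho)$. By Taylor's formula,
\begin{equation}\label{slab}
\dist(\psi_{m-1}(x),A+\cL)\le C(\rho^{1+\gamma}+\rho^{5/3})\le\rho^{1+\gamma/2}\qquad(x\in Q\cap S_m).
\end{equation}
Define
\[
\psi_m=\psi_{m-1}+D_m,\qquad D_m=\sum_Q\chi_Q\cdot(\zeta_Q-\id)\circ\psi_{m-1}.
\]
The summands have disjoint supports, so Lemma \ref{lemlocal}(i) gives
\begin{equation}\label{increments}
|D_m|\lesssim\rho^{1+4\delta},\qquad|D_m'|\lesssim\rho^{3\delta},\qquad|D_m''|\lesssim\rho^{2\delta-1},
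\end{equation}
with constants independent of $m$. If $\rho_1$ is small, summing these bounds gives the two inequalities in \eqref{induct}. Near a point of $Y$, the map $\psi_m$ equals either $\psi_{m-1}$ or some $\zeta_Q\circ\psi_{m-1}$. This gives the last condition in \eqref{induct}.

By \eqref{increments}, the $\delta$-H\"older constant of $D_m'$ is $\lesssim\rho_m^{3\delta(1-\delta)+\delta(2\delta-1)}\le\rho_m^\delta$. So $\psi_m$ converges to a map $\psi$ of class $C^{1+}$ with $|\psi'-I|\le1/2$, which is therefore a diffeomorphism of $\cM$. Since $\cG$ is closed in $\mathrm{GL}(\cM)$, we have $\psi'\in\cG$ on $Y$.

Finally let $x\in Y\cap S_m$, and let $Q$ be its cube. Then $\psi_m(x)=\zeta_Q(\psi_{m-1}(x))$ and $|\psi(x)-\psi_m(x)|\lesssim\rho_{m+1}\le\rho_m^3$. By \eqref{slab} and Lemma \ref{lemlocal}(ii), there is $t'\ge\log(1/\rho_m)$ with
\[
\lambda_1(a_{t'}u_{\psi(x)}\Z^n)\lesssim e^{-\delta t'/2}.
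\]
So $\psi(x)$ is VWA for all $x\in Y\cap\limsup S_m$, and (b) fails.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{thmvector}]
Proposition \ref{propnondeg} and Theorem \ref{thmcohesive} give (a)$\Rightarrow$(b). Now take $M=d$ and $N=1$, so that $\cM=\cE=\R^d$. A $C^{1+}$ diffeomorphism is nondegenerate with $\ell=1$, so (b)$\Rightarrow$(c), and clearly (c)$\Rightarrow$(d). Since $\cG=\mathrm{GL}_d(\R)$ and all hyperplanes are constraining, Theorem \ref{thmmatrix} gives (d)$\Rightarrow$(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cordim}]
Let $\cL(J,K)$ be constraining, and put $r=\dim J$ and $c=M-\dim K$. Then $r,c\ge1$ and $r/N+c/M>1$, so $r+c>\min(M,N)$. The codimension of $\cL(J,K)$ is
\[
rc\ge r+c-1\ge\min(M,N).
\]
Put $d_0=MN-\min(M,N)$, and let $\mu$ be exact dimensional of dimension $D>d_0$. We use the covering argument of \cite[Theorem 1.5]{DFSU1}. By Egorov's theorem it suffices to work on a bounded set $E$ on which the limit defining $D$ is uniform.

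Let $S$ be $(\rho,\gamma)$-flat and $x\in S\cap E$. Then $S\cap E\cap B(x,\rho)$ is covered by $O(\rho^{-\gamma d_0})$ balls of radius $\rho^{1+\gamma}$ centered in $E$. Hence, as $\rho\to0$,
\[
\mu(S\cap E\cap B(x,\rho))\le\rho^{\gamma(D-d_0)-o(1)}\mu(B(x,\rho)).
\]
Summing over a maximal $\rho$-separated subset of $S\cap E$ gives $\mu(S\cap E)\le\rho^{\gamma(D-d_0)-o(1)}$. By the Borel--Cantelli lemma thin sets are null, and Proposition \ref{propthin} shows that $\mu$ is extremal.

For sharpness, note that matrices with zero first column have $\omega=\infty$, while those with zero first row have $\omega\ge N/(M-1)$ by Dirichlet's theorem. Lebesgue measure on the larger of these two subspaces has dimension $d_0$ and is not extremal.
\end{proof}

\appendix
\section{Counterexamples below the critical rate}\label{app}

Let $\phi$ be a gauge, put $\phi_m=\phi(e^{-2^m})$, and fix $0<b\le1/12$. The integers
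\[
r_m=\lfloor b\log_2(1/\phi_{m+3})\rfloor
\]
are nondecreasing, and $r_m\le2^m$ because $\phi(\beta)\ge\beta$. Let $I$ be the set of integers $2^m+\lfloor i2^m/r_m\rfloor$ with $m\ge0$ and $0\le i<r_m$. Let $\mu$ be the law of $\sum_{k\in I}x_k4^{-k}$, where the $x_k$ are independent and uniform on $\{0,1\}$.

\begin{lemma}\label{lemexample}
The measure $\mu$ is weakly $\phi$-decaying, with $E=\R$.
\end{lemma}

\begin{proof}
Let $I(k)=\#(I\cap[1,k])$. Then $\mu(B(y,4^{-k}))\lesssim2^{-I(k)}$ for all $y$, and $\mu(B(x,4^{-k}))\ge2^{-I(k)}$ for $x\in\Supp\mu$. Fix $\gamma>0$. Let $B=B(x,\rho)$ with $x\in\Supp\mu$, let $\beta\le\rho^\gamma$, and choose $k,l\ge0$ with $4^{-k}\le\rho<4^{1-k}$ and $4^{-l-1}<\beta\le4^{-l}$. For bounded $l$, \eqref{decay} is trivial. So assume that $l$ is large; then $l\gtrsim_\gamma k+l$.

For $\cL=\{y\}$, the set on the left of \eqref{decay} is contained in $B(y,4\beta\rho)$. Its measure is therefore $\lesssim2^{-(I(k+l)-I(k))}\mu(B)$. Choose $m$ with $2^m\le k+l<2^{m+1}$. The interval $(k,k+l]$ contains a subinterval of $[2^{m-1},2^{m+1})$ of length $\gtrsim_\gamma2^m$. Hence $I(k+l)-I(k)\ge c\,r_{m-1}-O(1)$, where $c=c(\gamma)>0$. Since $\beta\ge e^{-2^{m+2}}$, we conclude that
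\[
2^{-(I(k+l)-I(k))}\lesssim\phi_{m+2}^{cb}\le\phi(\beta)^{cb}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (c)$\Rightarrow$(a) in Theorem \ref{thmrate}]
Suppose that $\sum\phi_m^\alpha=\infty$ for some $\alpha>0$, and take $b\le\alpha/2$. The event that $x_k=0$ for all $k\in I\cap[2^m,2^{m+2})$ has probability $2^{-r_m-r_{m+1}}\ge\phi_{m+4}^\alpha$. For even $m$ these events are independent, and by monotonicity their probabilities have infinite sum. So almost surely infinitely many of them occur. When the $m$th occurs, $q=4^{2^m}$ satisfies $\langle qx\rangle\le\frac43q^{-3}$. Hence $\omega\ge3$ almost everywhere, and (c) fails by Lemma \ref{lemexample}.
\end{proof}

\begin{remark}\label{remzero}
Take $\phi(\beta)=1/\log(e/\beta)$. Then $r_m\asymp m$ for large $m$ and $I(k)=O(\log^2k)$, so $\Supp\mu$ has box dimension zero. Nevertheless $\mu$ is extremal by Theorem \ref{thmrate}. It also passes the series test, since counting digits as above gives $\theta_\gamma(Q_k(x))\lesssim k^{-c}$ for some $c=c(\gamma)>0$.

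On the other hand, a weakly quasi-decaying measure on $\R$ vanishes on sets of Hausdorff dimension zero. Indeed, \eqref{decay} with $\phi(\beta)=\beta$, $\rho=1$, and $\cL=\{x\}$ shows that its restriction to each $E$ has positive lower local dimension almost everywhere. So $\mu$ is singular to every weakly quasi-decaying measure.
\end{remark}

\end{document}
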